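\documentclass[prd,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}{\rangle}
\newcommand{\bra}{\langle}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vj}{\vec{\jmath}}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KC}{K^{\mathbb{C}}}
\newcommand{\one}{\mathbbm{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Phase space reduction for quantum polyhedra of arbitrary spin and valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrady and Freidel wrote the identity on four--valent SU(2) intertwiners as an integral over classical tetrahedra. Their measure contains an integral over hyperbolic space, which simplifies when all spins are large. We show that large spins are not needed. If the face areas are taken to be $j_i+1$, the Riemannian volume of the closure surface resolves the identity on $n$--valent intertwiners up to an error $C/(n+\Delta)$ in operator norm, where $\Delta=\min|j_1\pm\cdots\pm j_n|$ and $C$ is an absolute constant. The spins are arbitrary and the reduced space may be singular. A positive, piecewise rational correction makes the error exponentially small in $n+\Delta$. We prove the corresponding statements for every compact simple group. In the last part we show that the rate $1/(n+\Delta)$ is optimal, and that the usual areas $j_i$ and $j_i+1/2$ lead to operators whose condition number can grow exponentially with $n$.
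\end{abstract}

\maketitle

\section{Introduction}

The nodes of a spin network carry invariant tensors, and much of the geometrical content of loop quantum gravity rests on reading these tensors as quantum polyhedra \cite{Barbieri,BDS}. To make this precise one has to express their scalar product as an integral over classical polyhedra. Two lines of work have addressed this problem.

The first starts from the coherent intertwiners $||\vj,N\ket$ of Livine and Speziale \cite{LS}, which are labelled by unit normals $N_1,\dots,N_n$. Conrady and Freidel \cite{CF} proved, for $n=4$ and regular spins, that the identity can be resolved using only labels that satisfy the closure constraint $\sum_i j_iN_i=0$. Their measure involves an integral over $\mathrm{SL}(2,\mathbb{C})/\mathrm{SU}(2)$, which they evaluated for large spins. Freidel, Krasnov and Livine \cite{FKL} extended the formula to all $n$ and identified the integral with an $n$--point function in Euclidean AdS$_3$.

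The second line asks whether the Guillemin--Sternberg isomorphism \cite{GS} is unitary. Here one fixes a K\"ahler manifold and lets the power $k$ of the line bundle tend to infinity. The volume of the gauge orbits is an obstruction \cite{Charles,MZ,HK}. Hall and Kirwin \cite{HK} showed that half--forms remove it as $k\to\infty$, provided that the group acts freely on the constraint surface, and the corrections have a complete expansion in $1/k$ \cite{MZ,Kirwin}. Singular quotients were considered by Li \cite{Li}. More recently Galasso \cite{Galasso} determined the scaling limit of the invariant Szeg\H{o} kernel at a singular point, including degenerate polygons, and discussed the failure of asymptotic unitarity there.

Both lines leave the same gap. The exact measure is implicit, and it has been made explicit only at fixed valence, with all spins growing at the same rate. These results give no estimate for a node with many small spins, or with spins of very different sizes. The purpose of this paper is to prove an estimate which is uniform in all the data.

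Our main result is Theorem \ref{main}. For SU(2) it concerns the operator
\be\label{Tintro}
T=\pi^{3/2}\prod_i(2j_i+1)\int\prod_i\rd^2N_i\;\delta^{(3)}\Big(\sum_i(j_i+1)N_i\Big)\sqrt{\det G}\;||\vj,N\ket\bra\vj,N||\,,
\ee
where $\rd^2N_i$ is the normalised measure on the sphere and $G=\sum_i(j_i+1)(\one-N_iN_i^{T})$. We prove that, on the space of intertwiners,
\be\label{boundintro}
\|T-\one\|\le\frac{C}{n+\Delta}\,,\qquad \Delta\equiv\min_{\pm}|j_1\pm\cdots\pm j_n|\,,
\ee
for all $n\ge3$ and all nonzero spins, with one constant $C$. Multiplying the measure by an explicit factor between $2/3$ and $4/3$ improves the bound to $Ce^{-c(n+\Delta)}$. The theorem holds for any compact simple group once $n$ exceeds a number fixed by the group. If regular spins are rescaled, $\Delta$ grows linearly and we recover the known semiclassical behaviour. The growth of $n$ is a second way to reach unitarity, which to our knowledge is new. It requires neither large spins nor a smooth quotient.

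The proof combines two observations. The fibre integral of \cite{CF} is Gaussian up to an error controlled by the smallest eigenvalue of $G$ alone, if the closure constraint is written with $j_i+1$. This eigenvalue can be small, or zero, on the classical phase space. The second observation is an uncertainty principle: in every quantum state it is at least of order $n$, except with exponentially small probability.

In section \ref{classical} we set up the phase space. Section \ref{coherent} collects the properties of coherent states that we need and proves the uncertainty principle. In section \ref{reduction} we derive the exact resolution of the identity, which is a variant of the formulas of \cite{CF,FKL,HK}. Section \ref{equivalence} contains the main theorem. In section \ref{optimal} we show that its rate is optimal and that the shift $j_i\to j_i+1$ cannot be replaced by another one.

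\section{On the space of shapes of polyhedra}
\label{classical}

\subsection{The classical phase space}

Let $K$ be a compact, simply connected, simple Lie group of dimension $d$, with Lie algebra $\mathfrak{k}$. We equip the space $\fp=i\mathfrak{k}$ of hermitian generators with an invariant scalar product $(\cdot|\cdot)$. The complexified group is $\KC=K\exp\fp$. Except in section \ref{optimal} and the appendix, the letters $C,c,C_0,C_1,C_2$ denote positive constants that depend only on $K$ and this scalar product. The values of $C$ and $c$ may change from line to line.

We write $\omega_s$ for the fundamental weights and $v_\mu\in V^\mu$ for a unit highest weight vector of weight $\mu=\sum_s\mu^s\omega_s$. Fix nonzero dominant integral weights $\lambda_1,\dots,\lambda_n$. The $K$--orbit $\mathcal{O}_i$ of the line $\mathbb{C}v_{\lambda_i}$ is a flag manifold, on which $\KC$ also acts. The unconstrained phase space is
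\[
P=\mathcal{O}_1\times\cdots\times\mathcal{O}_n\,,
\]
with points $N=(N_1,\dots,N_n)$ and invariant probability measure $\rd N$.

Let $2\rho_i$ be the sum of the positive roots that are not orthogonal to $\lambda_i$. It is dominant, and its nonzero components $(2\rho_i)^s$ occur for the same $s$ as those of $\lambda_i$. The shifted weights are
\be
a_i\equiv\lambda_i+2\rho_i\,.
\ee
Suppose that $N_i=k\cdot\mathbb{C}v_{\lambda_i}$ and that $\mu^s=0$ whenever $\lambda_i^s=0$. Then the coherent state $|\mu,N_i\ket\equiv k v_\mu$ is defined up to a phase, and it factorises \cite{Perelomov}:
\be\label{factor}
|\mu,N_i\ket=\bigotimes_s|\omega_s,N_i\ket^{\otimes\mu^s}.
\ee
We abbreviate $|\vec\mu,N\ket=\otimes_i|\mu_i,N_i\ket$.

The closure constraint $H(N)\in\fp$ and the metric $G_N$ on the gauge orbits are the mean and twice the variance of the generators in the shifted states:
\be\label{HG}
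(H(N)|X)=\sum_i\bra a_i,N_i|X|a_i,N_i\ket\,,\qquad G_N=\sum_iG_i\,,\quad G_i(X,X)=2\,\Var_{|a_i,N_i\ket}(X)\,.
\ee
Differentiating the expectation value in the state $e^{tY}|\vec a,N\ket$ gives
\be\label{dH}
\frac{\rd}{\rd t}H(e^{tY}N)\Big|_{t=0}=G_NY\,,\qquad Y\in\fp\,.
\ee
Hence $P^{(0)}\equiv\{N: H(N)=0,\ \det G_N>0\}$ is a submanifold. It carries the measures
\be
\rd\mu^{(0)}\equiv\delta^{(d)}(H)\,\rd N\,,\qquad \rd\nu\equiv\pi^{d/2}\sqrt{\det G}\;\rd\mu^{(0)}\,.
\ee
Finally, we denote by $g(N)$ the smallest eigenvalue of $G_N$, for any $N\in P$, and set
\be
\gamma\equiv\inf_{P^{(0)}}g\;\ge 0\,.
\ee

\subsection{The case of SU(2)}

For SU(2) we take $\sigma_a/2$ as an orthonormal basis of $\fp$ and label weights by spins. Then $\mathcal{O}_i=S^2$, $a_i=j_i+1$, and
\be\label{su2}
H=\sum_ia_iN_i\,,\qquad G_N(u,u)=\sum_ia_i|N_i\times u|^2\,.
\ee
The quotient $P^{(0)}/K$ is the smooth part of the polygon space of Kapovich and Millson \cite{KM}. For $n\ge4$ its generic points are convex polyhedra with face areas $a_i$ \cite{BDS}. The matrix $G$ is the Gram matrix of the gradients of the components of $H$ in the metric $\sum_ia_i|\rd N_i|^2$. By the coarea formula, $\rd\nu$ is therefore a constant multiple of the Riemannian volume of $P^{(0)}$.

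To compare $\gamma$ with $\Delta$, let $N$ be closed, let $u$ be a unit vector, and put $c_i=N_i\cdot u$. Choose signs $\epsilon_i$ with $\epsilon_ic_i=|c_i|$. Since $\sum_ia_ic_i=0$,
\[
\Delta-n\le\Big|\sum_i\epsilon_ia_i\Big|=\Big|\sum_ia_i(\epsilon_i-c_i)\Big|\le\sum_ia_i(1-c_i^2)=G_N(u,u)\,.
\]
It follows that
\be\label{gammaDelta}
n+\gamma\ge\max(n,\Delta)\ge\tfrac12(n+\Delta)\,.
\ee

\section{Coherent states and an uncertainty principle}
\label{coherent}

\subsection{The action of the complexified group}

For $h\in\KC$ we define the Kempf--Ness function \cite{KN} of the shifted weights,
\be
F_N(h)\equiv\ln\big\|h|\vec a,N\ket\big\|^2\,,\qquad F_N(X)\equiv F_N(e^X)\quad\text{for }X\in\fp\,.
\ee
The vector $h|\vec a,N\ket$ is proportional to $|\vec a,hN\ket$, so that
\be\label{cocycle}
F_N(h'h)=F_{hN}(h')+F_N(h)\,.
\ee
The next proposition says that $F_N$ is controlled by its own Hessian, with constants that do not involve the weights or their number.\footnote{An inequality of the form $|f'''|\le Cf''$ is known as generalised self--concordance \cite{Bach}. Bounds of this kind for Kempf--Ness functions are used in optimisation \cite{BFG,HNW}, and related conditions appear in non--asymptotic versions of Laplace's method \cite{Spokoiny}.}

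\begin{proposition}\label{local}
Let $N\in P$, let $u\in\fp$ be a unit vector and put $f(t)=F_N(tu)$.

1- We have $f'(t)=2(H(e^{tu}N)|u)$, $f''(t)=2G_{e^{tu}N}(u,u)$ and $|f'''|\le Cf''$.

2- The function $f$ extends holomorphically to a disc $|t|\le c$, on which $|f(t)-tf'(0)|\le CG_N(u,u)$.

3- There is a constant $C_1\ge3$ such that $g(e^XN)\le2g(N)+(C_1-2)G_N(X,X)$ for $|X|\le1$.
\end{proposition}

By (\ref{factor}), $f$ is a linear combination, with coefficients $a_i^s\ge0$, of the functions $\ln\bra v|e^{2tu}|v\ket$ with $v=|\omega_s,N_i\ket$. Each of them is the cumulant generating function of a random variable bounded by $C$, because there are only finitely many fundamental representations. The first two derivatives give the mean and the variance. The third central moment of a bounded variable is at most $C$ times its variance. This proves point 1.

For point 2, let $\tilde u=u-\bra v|u|v\ket$. Then $|\bra v|e^{2t\tilde u}|v\ket-1|\le C|t|^2\Var_v(u)$, and this is at most $1/2$ for complex $|t|\le c$. We take logarithms and sum.

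For point 3, let $\tilde X$ and $\tilde Y$ be centred in the same way, with $|Y|=1$. We have $\|e^{\tilde X}v\|\ge1$ by Jensen's inequality, and $\|e^{\tilde X}v-v\|\le C\|\tilde Xv\|$. Thus the standard deviation of $Y$ in the normalised state proportional to $e^Xv$ is at most
\[
\|\tilde Ye^{\tilde X}v\|\le\|\tilde Yv\|+C\|\tilde Xv\|\,.
\]
Squaring and summing gives $G_{e^XN}(Y,Y)\le2G_N(Y,Y)+CG_N(X,X)$. It remains to choose for $Y$ the lowest eigenvector of $G_N$.

Point 1 will be used in the integrated form
\be\label{harnack}
C^{-1}f''(t)\le f''(t')\le Cf''(t)\qquad\text{for }|t-t'|\le1\,.
\ee

\subsection{The uncertainty principle}

Put $\cN=\prod_i\dim V^{\lambda_i}$. By Schur's lemma every unit vector $\psi\in\otimes_iV^{\lambda_i}$ defines a probability density on $P$,
\be
p_\psi(N)\equiv\cN\,|\bra\psi|\vl,N\ket|^2\,.
\ee
If we condition on some of the $N_i$, the remaining ones again have a density of this form. The following statement does not require $\psi$ to be invariant.

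\begin{proposition}\label{uncertainty}
Let $\psi$ be a unit vector.

1- If $n\ge d$ and $B=\lfloor n/d\rfloor$, then
\be
\int_P g^{-B/4}\,p_\psi\,\rd N\le\Big(\frac{C_2}{n}\Big)^{B/4}.
\ee

2- If $K=\mathrm{SU}(2)$ and $n\ge3$, then $\int_Pg^{-3/2}p_\psi\,\rd N\le C$.
\end{proposition}

We prove point 1 in three steps: for one factor and a fixed direction, then for $d$ factors, and then for all of them.

\emph{One factor.} Let $\chi\in V^{\lambda_i}$ and $Y\in\fp$ be unit vectors. We claim that under $p_\chi$
\be\label{onefactor}
\mathrm{Prob}\big(G_i(Y,Y)\le\varepsilon\big)\le C\sqrt\varepsilon\,,\qquad\text{and hence}\qquad\int G_i(Y,Y)^{-1/4}\,p_\chi\le C\,.
\ee
Choose $s$ so that $\Lambda\equiv a_i^s\ge1$ is largest, and lift $p_\chi$ to $K$. In the derivative of $p_\chi(k)$ along $ke^{itE}$ we may replace $E$ by $E-\bra v_{\lambda_i}|E|v_{\lambda_i}\ket$, since a constant only changes a phase. The Cauchy--Schwarz inequality and Schur orthogonality bound the $L^1$ norm of this derivative by twice the standard deviation of $E$ in $v_{\lambda_i}$. With (\ref{factor}) we get
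\be\label{gradient}
\int_K|\nabla p_\chi|\le C\sqrt\Lambda\,.
\ee

Let $\mathfrak{h}\subset\fp$ consist of the generators that have $v_{\omega_s}$ as an eigenvector, and let $E_b$ be an orthonormal basis of $\mathfrak{m}=\mathfrak{h}^\perp$. Put $\phi_b(k)=(Y|\mathrm{Ad}_kE_b)$. The variance in $v_{\omega_s}$ is a quadratic form with kernel $\mathfrak{h}$, so
\be\label{Gphi}
G_i(Y,Y)\ge c\Lambda\sum_b\phi_b^2\,.
\ee
The $\phi_b$ cannot all vanish together with their gradients. Otherwise $\mathrm{Ad}_{k^{-1}}Y$ would lie in $\{Z\in\mathfrak{h}:[Z,\mathfrak{m}]=0\}$. This space commutes with $\mathfrak{m}$ and is normalised by $i\mathfrak{h}$. It is therefore $i$ times a proper ideal of $\mathfrak{k}$, and so it is zero. By compactness, $\sum_b(\phi_b^2+|\nabla\phi_b|^2)\ge c$ for all $k$ and $Y$.

Thus, if $\eta$ is below a fixed constant and $\sum_b\phi_b^2\le\eta^2$, there is some $b$ with $|\phi_b|\le\eta$ and $|\nabla\phi_b|^2\ge c$. The function $\zeta(x)=\arctan(x/\eta)$ is bounded and increasing, with $\zeta'\ge1/(2\eta)$ on $[-\eta,\eta]$. Integrating by parts and using (\ref{gradient}),
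\[
\frac{c}{\eta}\,\mathrm{Prob}\Big(\sum_b\phi_b^2\le\eta^2\Big)\le\sum_b\int_Kp_\chi\,\zeta'(\phi_b)|\nabla\phi_b|^2=-\sum_b\int_K\zeta(\phi_b)\,\mathrm{div}(p_\chi\nabla\phi_b)\le C\sqrt\Lambda\,.
\]
For larger $\eta$ the bound $C\eta\sqrt\Lambda$ on the probability is trivial. Taking $\eta^2=\varepsilon/(c\Lambda)$ in (\ref{Gphi}) proves (\ref{onefactor}).

\emph{A block of $d$ factors.} Let $S=G_1+\cdots+G_d$. By (\ref{onefactor}) each new term almost surely raises the rank of a singular partial sum, so $S$ is almost surely invertible. We use the mixed discriminant $\mathcal{D}$, the symmetric multilinear form with $\mathcal{D}(S,\dots,S)=\det S$. It is nonnegative on positive semidefinite matrices \cite{Bapat}.

For a list $\alpha=(i_1,\dots,i_{d-1})$ of indices in $\{1,\dots,d\}$, define a positive semidefinite matrix $Q_\alpha$ by $\tr(Q_\alpha A)=\mathcal{D}(G_{i_1},\dots,G_{i_{d-1}},A)$. Let $Y_\alpha$ be its top unit eigenvector, and choose an index $k(\alpha)\le d$ that does not occur in $\alpha$. By multilinearity and positivity,
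\[
\det S\ge\tr(Q_\alpha G_{k(\alpha)})\ge\frac{\tr\, Q_\alpha}{d}\,G_{k(\alpha)}(Y_\alpha,Y_\alpha)\,.
\]
Consequently
\[
\tr\, S^{-1}=\frac{d\,\mathcal{D}(S,\dots,S,\one)}{\det S}=d\sum_\alpha\frac{\tr\, Q_\alpha}{\det S}\le d^2\sum_\alpha\frac{1}{G_{k(\alpha)}(Y_\alpha,Y_\alpha)}\,.
\]
The vector $Y_\alpha$ does not depend on $N_{k(\alpha)}$. We may therefore condition on the other variables and apply (\ref{onefactor}). This shows that the smallest eigenvalue $g_1$ of $S$ satisfies $\int g_1^{-1/4}p_\chi\le C$ for every state $\chi$ of the block. Equivalently, the positive operator obtained by integrating $g_1^{-1/4}$ against the resolution of the identity of the block has norm at most $C$.

\emph{All factors.} Choose $B$ disjoint blocks, with smallest eigenvalues $g_1,\dots,g_B$. Then
\[
g\ge\sum_bg_b\ge B\prod_bg_b^{1/B}\,,\qquad\text{so}\qquad g^{-B/4}\le B^{-B/4}\prod_bg_b^{-1/4}\,.
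\]
The mean of the last product is the expectation value of a tensor product of $B$ operators of norm at most $C$. It is at most $C^B$, however entangled $\psi$ may be. Since $B\ge n/(2d)$, point 1 follows.

For point 2, label the faces so that $a_n$ is largest. If $g\le\varepsilon$, then by (\ref{su2}) some unit vector $u$ satisfies $|N_i\times u|^2\le\varepsilon/a_i$ for all $i$. Hence $|N_i\times N_n|^2\le4\varepsilon/a_i$ for $i=1,2$. Given $N_3,\dots,N_n$, this confines $(N_1,N_2)$ to a set of measure at most $16\varepsilon^2/(a_1a_2)$. Their conditional density is at most $(2j_1+1)(2j_2+1)\le4a_1a_2$. Thus $\mathrm{Prob}(g\le\varepsilon)\le64\varepsilon^2$, which implies the claim.

\section{Quantisation commutes with reduction}
\label{reduction}

Let $\cH=(\otimes_iV^{\lambda_i})^K$, which we assume to be nonzero. The coherent intertwiner $||\vl,N\ket$ is the orthogonal projection of $|\vl,N\ket$ onto $\cH$. In this section we use the Faddeev--Popov argument of \cite{CF} to resolve the identity of $\cH$ over $P^{(0)}$. We give the derivation because our constraint is shifted and no regularity is assumed.

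The invariant measure on $\KC/K$ is $\cJ(X)\,\rd X$, where
\be
\cJ(X)=\det\Big(\frac{\sinh\ad X}{\ad X}\Big)\,,\qquad1\le\cJ(X)\le e^{C|X|}\,.
\ee
For SU(2) this is $(\sinh|X|/|X|)^2$. On $P^{(0)}$ we define the fibre integral, its Gaussian approximation and the exact measure:
\be
I(N)\equiv\int_\fp e^{-F_N(X)}\cJ(X)\,\rd X\,,\qquad W(N)\equiv\frac{\pi^{d/2}}{\sqrt{\det G_N}}\,,\qquad\rd\mu\equiv I\det G\,\rd\mu^{(0)}\,.
\ee
Note that $\rd\nu=W\det G\,\rd\mu^{(0)}$.

\begin{proposition}\label{exact}
There is an integer $n_0=n_0(K)$, equal to $3$ for SU(2), such that the following holds for $n\ge n_0$. For every unit vector $\psi\in\cH$ and every measurable $\Phi\ge0$ on $P$,
\be\label{FP}
\int_P\Phi\,p_\psi\,\rd N=\int_{P^{(0)}}\rd\mu^{(0)}(N)\,\det G_N\;p_\psi(N)\int_\fp\Phi(e^XN)\,e^{-F_N(X)}\cJ(X)\,\rd X\,.
\ee
In particular $\int p_\psi\,\rd\mu=1$, that is, $\one_\cH=\cN\int\rd\mu\,||\vl,N\ket\bra\vl,N||$.
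\end{proposition}

We first show that $F_N$ is proper for almost every $N\in P$. By (\ref{factor}) it is the sum of the functions $\ln\|h|\vl,N\ket\|^2$ and $\ln\|h|2\vec\rho,N\ket\|^2$. Since $\psi$ is also invariant under $\KC$, the first is bounded below by $\ln|\bra\psi|\vl,N\ket|^2$, which is finite almost everywhere.

For the second, take a unit vector $u\in\fp$. Call $i$ exceptional if $|2\rho_i,N_i\ket$ is orthogonal to the top eigenspace of $u$. For fixed $u$ this confines $N_i$ to a proper algebraic subset of $\mathcal{O}_i$. The pairs $(N,u)$ with at least $d$ exceptional indices thus form a semialgebraic set of dimension at most $(d-1)+(\dim P-d)$. Its projection to $P$ has measure zero. Only finitely many weights $2\rho_i$ can occur, and the top eigenvalue of $u$ in each of them is at least $c$. Outside the null set we therefore have, for all $u$,
\[
\lim_{t\to\infty}t^{-1}\ln\|e^{tu}|2\vec\rho,N\ket\|\ge c(n-d)-Cd>0
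\]
once $n\ge n_0$. For SU(2), exceptional means $N_i=-u$. If the $N_i$ are distinct, the limit is at least $n-2$, so $n_0=3$ suffices. In either case $F_N$ tends to infinity along every ray. It is convex along rays and the unit sphere is compact, so it is proper. For groups other than SU(2) we also arrange that $n_0\ge2d^2$.

Consider now the map $(N,X)\mapsto e^XN$ from $P^{(0)}\times\fp$ to $P$. If $F_{N'}$ is proper, it attains its minimum at some $e^{-X}$. By (\ref{cocycle}), the function $F_N$ with $N=e^{-X}N'$ is proper and minimal at the identity. Proposition \ref{local} gives $H(N)=0$. It also gives $G_N>0$, since $G_N(u,u)=0$ would force $F_N(tu)$ to vanish for all $t$. The image of the map thus has full measure. For $N\in P^{(0)}$ the function $F_N$ is strictly convex along rays, so $H(hN)=0$ only for $h\in K$. Uniqueness of the polar decomposition then shows that the map is injective.

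It remains to compute Jacobians. The holomorphic tangent space of $\mathcal{O}_i$ at the base point has determinant of weight $-2\rho_i$. The Iwasawa decomposition therefore gives $\rd(hN)=\|h|2\vec\rho,N\ket\|^{-2}\rd N$. Invariance of $\psi$ gives $p_\psi(hN)=\|h|\vl,N\ket\|^{-2}p_\psi(N)$. Together,
\be\label{RN}
p_\psi(hN)\,\rd(hN)=e^{-F_N(h)}\,p_\psi(N)\,\rd N\,.
\ee
Next, a variation $\delta X$, transported back to $N$ by $e^{-X}$, acts through the element $\frac{1-e^{-\ad X}}{\ad X}\delta X$ of $\mathfrak{k}\oplus\fp$. Its $\mathfrak{k}$ component is tangent to $P^{(0)}$ and its $\fp$ component is $\frac{\sinh\ad X}{\ad X}\delta X$. By (\ref{dH}) the transverse Jacobian is $\det G_N\,\cJ(X)$. This proves (\ref{FP}).

Equation (\ref{RN}) explains the shift. The weight on the fibre combines the norm of the state with the Jacobian of the measure. It is maximal where the constraint built from $\lambda_i+2\rho_i$ vanishes. With any other choice of constraint the exponent has a linear term, which can be as large as $n$.

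\section{The uniform quantum equivalence}
\label{equivalence}

\subsection{Some properties of the fibre integral}

Let $N\in P^{(0)}$ and expand $F_N(X)=G_N(X,X)+\sum_{k\ge3}F_k(X)$, with $F_k$ homogeneous of degree $k$. The usual coefficients $b_m(N)$ of Laplace's method are defined by the formal series
\be\label{bm}
\sum_{m\ge0}b_m\hbar^{2m}=\Big\bra\cJ(\hbar X)\exp\Big(-\sum_{k\ge3}\hbar^{k-2}F_k(X)\Big)\Big\ket\,,
\ee
where the average is Gaussian with covariance $G_N^{-1}/2$. Thus $b_0=1$, and by Wick's theorem each $b_m$ is a rational function of $N$. For $L\ge1$ we also introduce
\be
\Theta_L(x)\equiv\begin{cases}1+x^{-d/2}&\text{if }x\le C_1L\,,\\0&\text{otherwise.}\end{cases}
\ee

\begin{proposition}\label{fibre}
There is a constant $C_0\ge1$ such that the following holds for $N\in P^{(0)}$, $g=g(N)$ and $L\ge1$.

1- If $g\ge C_0$, then for all $M\ge1$
\be
|b_M|\le M!\Big(\frac{C_0}{g}\Big)^M,\qquad\Big|\frac{I}{W}-\sum_{m<M}b_m\Big|\le M!\Big(\frac{C_0}{g}\Big)^M.
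\ee

2- If $g\le L$, the set $\{X:g(e^XN)>C_1L\}$ contributes at most $Ce^{-cL}I$ to the integral $I$.

3- If $g\le L$, then $W\le C\int_\fp\Theta_L\big(g(e^XN)\big)\,e^{-F_N(X)}\cJ(X)\,\rd X$.
\end{proposition}

We begin with point 1. In polar coordinates, with $f(t)=F_N(tu)$ and $q=G_N(u,u)\ge g$,
\[
I=\frac12\int_{S^{d-1}}\rd u\int_{\mathbb{R}}e^{-f(t)}\cJ(tu)|t|^{d-1}\rd t\,,\qquad W=\frac12\Gamma\Big(\frac d2\Big)\int_{S^{d-1}}q^{-d/2}\,\rd u\,.
\]
Closure gives $f'(0)=0$. By Proposition \ref{local}, the function $f/q=t^2+O(t^3)$ is holomorphic and bounded by $C$ on a fixed disc. Cauchy's estimates then show that $\tau=\sqrt{f/q}=t+O(t^2)$ has a bounded holomorphic inverse on a fixed disc. We can therefore write
\[
\cJ(tu)|t|^{d-1}\rd t=A(\tau)|\tau|^{d-1}\rd\tau\,,\qquad A(\tau)=\sum_kA_k\tau^k\,,\quad A_0=1\,,\quad|A_k|\le(2\tau_0)^{-k}\,,
\]
for $|\tau|\le\tau_0$, where $\tau_0$ depends only on $K$.

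Outside this interval, convexity gives $f/q\ge\max(\tau_0^2,c|t|)$. For $C_0$ large enough that region contributes at most $Ce^{-cq}\le C^MM!\,q^{-M-d/2}$. Inside it only the even part of $A$ matters. Extend this even part by zero. Summing geometric series, we see that it differs from $\sum_{m<M}A_{2m}\tau^{2m}$ by at most $\frac43(\tau/\tau_0)^{2M}$ on the whole real line. The inner integral is thus
\[
\sum_{m<M}A_{2m}\,\Gamma\Big(m+\frac d2\Big)q^{-m-d/2}
\]
up to an error of at most $C^MM!\,q^{-M-d/2}$. We integrate over $u$, divide by $W$ and use $q\ge g$. Replacing $F_N$ by $F_N/\hbar^2$ changes $q$ to $q/\hbar^2$ and leaves $A$ unchanged. By uniqueness of asymptotic expansions, the $m$--th term is therefore $b_m$. This proves point 1.

For point 2, let $X=tu$, with $t>0$, satisfy $g(e^XN)>C_1L$, and put $\theta(t)=t-\frac12\min(t,1)$. We claim that
\be\label{gain}
f(t)-f(\theta(t))\ge cL\,.
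\ee
If $t\le1$, point 3 of Proposition \ref{local} forces $t^2q>L$. By (\ref{harnack}), $f''\ge cq$ on $[0,1]$, and (\ref{gain}) follows from $f'(0)=0$. If $t\ge1$, we have $f''(t)\ge2g(e^XN)\ge2L$, so $f''\ge cL$ on $[t-1,t]$. As $f'(t-1)\ge0$, we get $f'\ge cL/2$ on $[t-\frac12,t]$, and (\ref{gain}) follows again. The map $\theta$ is injective and moves points by at most $1/2$. It satisfies
\[
t^{d-1}\cJ(tu)\le C\,\theta'(t)\,\theta(t)^{d-1}\cJ(\theta(t)u)\,.
\]
Changing variables from $t$ to $\theta(t)$ on each ray proves point 2.

For point 3, restrict the integral to the ellipsoid $G_N(X,X)\le\min(1,g)$. It lies in the unit ball and has volume $c\min(1,g)^{d/2}W$. On it we have $F_N\le C$ by (\ref{harnack}), and $g(e^XN)\le C_1g$ by Proposition \ref{local}. Hence $\Theta_L(g(e^XN))\ge c\min(1,g)^{-d/2}$ there. Since $\cJ\ge1$, the claim follows.

\subsection{The main correspondence}

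We truncate the series (\ref{bm}) at an order that depends on the polyhedron:
\be
w(N)\equiv\sum_{0\le m\le g(N)/(4C_0)}b_m(N)\,.
\ee
Each term with $m\ge1$ is at most $4^{-m}$ in absolute value, so $2/3\le w\le4/3$. The two operators on $\cH$ that we want to compare with the identity are
\be
T\equiv\cN\int_{P^{(0)}}\rd\nu\;||\vl,N\ket\bra\vl,N||\,,\qquad T_w\equiv\cN\int_{P^{(0)}}w\,\rd\nu\;||\vl,N\ket\bra\vl,N||\,.
\ee

\begin{theorem}\label{main}
Let $n\ge n_0(K)$ and let $\lambda_1,\dots,\lambda_n$ be any nonzero dominant integral weights. For every unit vector $\psi\in\cH$,
\be\label{TV}
\int p_\psi\,|\rd\mu-\rd\nu|\le\frac{C}{n+\gamma}\,,\qquad\int p_\psi\,|\rd\mu-w\,\rd\nu|\le Ce^{-c(n+\gamma)}\,,
\ee
where $C$ and $c$ depend only on $K$. In particular,
\be
\|T-\one_\cH\|\le\frac{C}{n+\gamma}\,,\qquad\|T_w-\one_\cH\|\le Ce^{-c(n+\gamma)}\,.
\ee
For SU(2) these bounds hold for all $n\ge3$, and $\gamma$ may be replaced by $\Delta$.
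\end{theorem}

We treat both cases at once. Let $(\tilde w,\varepsilon(L))$ stand for either $(1,C_0/L)$ or $(w,2^{-L/(4C_0)})$. The quantity to be estimated is
\[
\mathcal{E}=\int_{P^{(0)}}p_\psi\,|I-\tilde wW|\,\det G\,\rd\mu^{(0)}\,.
\]
Choose $L\ge4C_0$ and split $P^{(0)}$ into the regions $g\ge L$ and $g<L$.

In the first region we apply point 1 of Proposition \ref{fibre}. We take $M=1$ in the first case, and $M=\lfloor g/(4C_0)\rfloor+1\le g/(2C_0)$ in the second. This gives $|I-\tilde wW|\le\varepsilon(L)W$, and also $W\le\frac43I$. Since $\int p_\psi\,\rd\mu=1$, the region contributes at most $\frac43\varepsilon(L)$.

In the second region we use $|I-\tilde wW|\le I+\frac43W$. Points 2 and 3 of Proposition \ref{fibre} bound the right--hand side by $Ce^{-cL}I$ plus $C$ times the fibre integral of $\Theta_L(g)$. Formula (\ref{FP}), read from right to left, turns the latter into an integral over the unconstrained space. Altogether,
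\be\label{master}
\mathcal{E}\le\tfrac43\varepsilon(L)+Ce^{-cL}+C\int_P\Theta_L(g)\,p_\psi\,\rd N\,.
\ee

If $\gamma\ge\max(n,4C_0)$, we take $L=\gamma$. The second region is then empty and $\mathcal{E}\le\frac43\varepsilon(\gamma)$, as required.

Otherwise $n+\gamma\le Cn$, and we take $L=\max\big(4C_0,\,n/(16C_1C_2)\big)$. For $n\ge2d^2$ we have $B/4\ge d/2$, and so $\Theta_L(x)\le2(C_1L/x)^{B/4}$. The uncertainty principle gives
\[
\int_P\Theta_L(g)\,p_\psi\,\rd N\le2\Big(\frac{C_1C_2L}{n}\Big)^{B/4}.
\]
The right--hand side equals $2^{1-B}$ except for finitely many $n$, for which it is bounded by a constant. For SU(2) and $3\le n<18$ the integral is bounded by point 2 of Proposition \ref{uncertainty}. In all cases the last term of (\ref{master}) is at most $Ce^{-cn}$, and (\ref{TV}) follows.

The operator bounds hold because $T$ and $T_w$ are hermitian, with expectation values $\int p_\psi\,\rd\nu$ and $\int p_\psi w\,\rd\nu$. The last assertion follows from (\ref{gammaDelta}). This completes the proof.

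The estimate (\ref{TV}) also applies to observables. If a bounded function of the shape is quantised once with $\rd\mu$ and once with $\rd\nu$, the two operators differ by at most $C/(n+\gamma)$ times its supremum. Moreover, as soon as $n+\gamma$ exceeds a constant, the states $T^{-1/2}||\vl,N\ket$ resolve the identity exactly with the measure $\cN\rd\nu$. They differ from the coherent intertwiners by a relative error $C/(n+\gamma)$.

Let us work out the first correction for SU(2). With $x_i=X\cdot N_i$, closure gives
\[
F_3=\frac23\sum_ia_ix_i^3\,,\qquad F_4=-\frac16\sum_ia_i(|X|^2-x_i^2)(|X|^2-3x_i^2)\,,
\]
and $b_1=\bra\frac13|X|^2-F_4+\frac12F_3^2\ket$. In terms of $R=G^{-1}$, $R_{ik}=N_i\cdot RN_k$ and $\Pi_i=\one-N_iN_i^T$, Wick's theorem yields
\be
b_1=-\frac{\tr R}{4}+\sum_i\frac{a_i}{8}\Big[(\tr\,\Pi_iR)^2+2\,\tr(\Pi_iR\Pi_iR)\Big]+\sum_{i,k}a_ia_k\Big[\frac{R_{ii}R_{ik}R_{kk}}{4}+\frac{R_{ik}^3}{6}\Big]\,.
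\ee
This can be checked on three equal integer spins $j$, where it gives $b_1=35/(72(j+1))$. In that case $T=W/I$ is a number, and the known norm of the trivalent invariant (see \cite{CF}) gives
\[
T=\frac{\sqrt{27\pi}}{16}\,\frac{(2j+1)^3}{(j+1)^{3/2}}\,\frac{((2j)!)^3}{(3j+1)!\,(j!)^3}\Big(\frac34\Big)^{3j}=1-\frac{35}{72j}+O(j^{-2})\,,
\]
in agreement with $1-b_1$.

\section{Nearly degenerate polyhedra and optimality}
\label{optimal}

We now take $K=\mathrm{SU}(2)$ and ask whether (\ref{boundintro}) can be improved, or whether other areas would do as well. For $\sigma\ge0$ let $T^{(\sigma)}$ be the operator (\ref{Tintro}) with $j_i+1$ replaced by $j_i+\sigma$, both in the constraint and in $G$. The value $\sigma=0$ is the leading large spin form of the measure of \cite{CF,FKL}, Faddeev--Popov determinant included. Up to normalisation, $\sigma=1/2$ gives the half--form scalar product of \cite{HK}, and $T^{(1)}=T$. To be independent of normalisations we consider the condition number, the ratio of the largest to the smallest eigenvalue.

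Fix integers $n\ge4$ and $D\ge0$, put $r=n-2$, and for integer $\ell$ take
\be\label{family}
j_1=j_2=\ell+\frac D2\,,\qquad j_3=\cdots=j_r=\ell\,,\qquad j_{n-1}=j_n=\frac{r\ell}{2}\,.
\ee
We have $\Delta=D$ if $D=0$, and also if $n$ is odd and $\ell\ge2D$. Write $[ik]$ for the antisymmetric pairing of the unit spinors of $N_i$ and $N_k$, so that $|[ik]|=|N_i-N_k|/2$. For $0\le m\le\ell$ the invariant polynomials
\be\label{psim}
\bra\psi_m|\vj,N\ket\;\propto\;[12]^D\left(\frac{[12]\,[n-1,n]}{[1,n-1]\,[2,n]}\right)^m\prod_{i\le r}[i,n-1]^\ell\,[i,n]^\ell
\ee
define unit vectors $\psi_m\in\cH$. For large $\ell$ they concentrate near a collinear configuration. Let $\varrho_\alpha(s)=s^{\alpha-1}e^{-s}/\Gamma(\alpha)$ and $\kappa=D+\sigma(n-4)$. We show in the appendix that
\be\label{taum}
\lim_{\ell\to\infty}\bra\psi_m|T^{(\sigma)}|\psi_m\ket=\tau_m\equiv\sqrt{2\pi}\int_0^\infty\sqrt{2s+\kappa}\;\varrho_{m+D+n-3}(s+\kappa)\,\varrho_{m+1}(s)\,\rd s\,.
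\ee

\begin{proposition}\label{sharp}
Let $\chi$ be the lower limit, as $\ell\to\infty$, of the condition number of $T^{(\sigma)}$ for the spins (\ref{family}).

1- For $\sigma=1$ we have $\chi\ge1+\frac{1}{12(n+D)}+O((n+D)^{-2})$ as $n+D\to\infty$.

2- For $\sigma\ne1$ and $D=0$ we have $\chi\ge e^{c_\sigma n}$ for all large $n$, with $c_\sigma>0$.

3- For four equal spins and any $\sigma$ we have $\chi\ge\pi/(2\sqrt2)>1.11$.
\end{proposition}

As $m\to\infty$, Stirling's formula shows that both densities in (\ref{taum}) become Gaussians with mean $m+O(1)$ and variance $m$. The integral tends to $\sqrt{2m}/\sqrt{4\pi m}$, so $\tau_m\to1$. It follows that $\chi\ge\max(\tau_0,1/\tau_0)$, and we only have to evaluate $\tau_0$.

For $\sigma=1$ we have $\kappa=n+D-4$ and
\[
\tau_0=\frac{\sqrt{2\pi\kappa}\,\kappa^\kappa e^{-\kappa}}{\kappa!}\int_0^\infty\sqrt{1+\frac{2s}{\kappa}}\,\Big(1+\frac s\kappa\Big)^\kappa e^{-2s}\,\rd s\,.
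\]
The prefactor is $1-1/(12\kappa)+O(\kappa^{-2})$. The integral is $\int_0^\infty e^{-s}\big(1+\frac s\kappa-\frac{s^2}{2\kappa}\big)\rd s+O(\kappa^{-2})=1+O(\kappa^{-2})$. This gives point 1.

For $D=0$ and $n>4$ put $k=n-4$ and $s=kx$. From $k!\ge(k/e)^k$ we obtain
\[
\tau_0\le\sqrt{2\pi}\,k^{3/2}\int_0^\infty\sqrt{2x+\sigma}\;e^{k\varphi(x)}\,\rd x\,,\qquad\varphi(x)=\big[1+\ln(x+\sigma)-(x+\sigma)\big]-x\,.
\]
The bracket is nonpositive and vanishes only at $x+\sigma=1$. The maximum of $\varphi$ on $x\ge0$ is therefore strictly negative unless $\sigma=1$, which proves point 2. For $n=4$ and $D=0$ we find $\tau_0=2\sqrt\pi\int_0^\infty\sqrt s\,e^{-2s}\rd s=\pi/(2\sqrt2)$, which is point 3.

Point 1 shows that the order $1/(n+\Delta)$ in (\ref{boundintro}) is attained, even if $T$ is rescaled in the best possible way. Point 2 shows that the analogue of (\ref{boundintro}) is false for the measures used so far. Point 3 shows that large spins cannot take the place of large $n+\Delta$, already for the tetrahedron with equal areas. It is a quantitative instance of the failure of unitarity near singular strata discussed in \cite{Galasso}. It also shows that the asymptotic unitarity of \cite{Li} cannot hold in operator norm in general, if the reduced scalar product is the integral over the open stratum.

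\section{Summary and discussion}

We have shown that the fibre integral in the formula of Conrady and Freidel can be replaced by an algebraic weight, with an error that is uniform in the spins and in the valence. For SU(2) the resulting measure is the Riemannian volume of the space of closed configurations with areas $j_i+1$. The error is of order $1/(n+\Delta)$, and this order is optimal. With the factor $w$ it becomes exponentially small. The same bounds hold for every compact simple group, with $\lambda_i+2\rho_i$ in place of $j_i+1$ and $\gamma$ in place of $\Delta$.

For spin networks this means that a node with many links is described by classical polyhedra, as far as its scalar product is concerned, even when all of its spins are small. The statement is about all states and not only typical ones, and it does not rely on the existence of a smooth reduced space.

We have not computed the constants, so for a given small value of $n+\Delta$ the theorem asserts only a uniform bound. By point 3 of Proposition \ref{sharp}, a defect of order one does remain in that case. It would be useful to find an elementary weight that removes it whenever the total area is large. Another question is whether the uncertainty principle extends to the simultaneous reduction at all nodes of a graph with fluctuating spins, which is the setting of the heat kernel coherent states discussed at the end of \cite{CF}.

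\begin{appendix}

\section{Derivation of the limit (\ref{taum})}

In this appendix $a_i=j_i+\sigma$, and constants may depend on $n,D,m,\sigma$ but not on $\ell$. The expectation value in (\ref{taum}) is the mean of $\pi^{3/2}\delta^{(3)}(H)\sqrt{\det G}$ under $p_{\psi_m}$. By rotation invariance we may fix $N_n=-e_3$.

Since $|[ik]|^2=1-|N_i+N_k|^2/4$, the squared modulus of (\ref{psim}) is at most $Cy^{2D+4m}e^{-c\ell y^2}$ for $\ell\ge2m$. Here $y$ is the distance from the configuration $N_1=\cdots=N_r=e_3$, $N_{n-1}=-e_3$. Near this point we use coordinates $\xi_i,\eta\in\mathbb{R}^2$ defined by
\[
N_i=\Big(\frac{\xi_i}{\sqrt\ell},\sqrt{1-\frac{|\xi_i|^2}{\ell}}\Big)\quad(i\le r)\,,\qquad N_{n-1}=-\Big(\frac{\eta}{\sqrt\ell},\sqrt{1-\frac{|\eta|^2}{\ell}}\Big)\,.
\]
Let $\bar\xi$ be the mean of the $\xi_i$, and put
\[
s_+=\frac12\sum_i|\xi_i-\bar\xi|^2\,,\qquad s_-=\frac r8|\eta|^2\,,\qquad v=\bar\xi-\frac\eta2\,.
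\]
Then $\frac14\sum_i(|\xi_i|^2+|\xi_i-\eta|^2)=s_++s_-+\frac r2|v|^2$. By dominated convergence, the probability density in these coordinates converges locally uniformly to the normalised multiple of
\[
|\xi_1-\xi_2|^{2(D+m)}\,|\eta|^{2m}\,e^{-s_+-s_--r|v|^2/2}\,.
\]
In the limit $s_+$, $s_-$ and $v$ are independent, with densities $\varrho_{m+D+n-3}$, $\varrho_{m+1}$ and $\frac{r}{2\pi}e^{-r|v|^2/2}$.

The constraints converge, with all derivatives on compact sets:
\[
\frac{H_\perp}{\sqrt\ell}\to rv\,,\qquad H_3\to\kappa-\frac12\sum_i|\xi_i|^2+\frac r4|\eta|^2\,.
\]
At $v=0$ the second limit is $\kappa-s_++s_-$. The limiting map is a submersion along its zero set, except at the origin. At $v=0$ we also have
\[
\frac{G_{\perp\perp}}{\ell}\to2r\,\one\,,\qquad\frac{G_{3\perp}}{\sqrt\ell}\to-r\eta\,,\qquad G_{33}\to2s_++\frac{3r}{4}|\eta|^2\,,
\]
so that $\sqrt{\det G}/\ell\to2r\sqrt{2(s_++s_-)}$. Finally, $\ell\,\delta^{(2)}(H_\perp)\to\delta^{(2)}(v)/r^2$. Integrating over $v$, we are left with the mean of
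\[
\pi^{3/2}\cdot\frac{1}{r^2}\cdot\frac{r}{2\pi}\cdot2r\sqrt{2(s_++s_-)}\;\delta(s_+-s_--\kappa)=\sqrt{2\pi(s_++s_-)}\;\delta(s_+-s_--\kappa)\,,
\]
which is $\tau_m$.

The implicit function theorem justifies this limit on compact sets that avoid the origin. It remains to check that nothing is lost at the origin or at infinity. Let $G'=\sum_{i<n}a_i\Pi_i$. On the constraint surface the Cauchy--Schwarz inequality gives
\[
a_n^2|N_n\times u|^2\le\Big(\sum_{i<n}a_i\Big)G'(u,u)\,,
\]
and hence $G\le CG'$. By the coarea formula, $\delta^{(3)}(H)\sqrt{\det G}\prod_{i<n}\rd^2N_i$ is then at most $C\ell^{1-n}$ times the $(2n-5)$--dimensional Euclidean volume of the constraint surface in the variables $\sqrt\ell N_i$. In these variables the surface is contained in an algebraic set of degree bounded independently of $\ell$. By Crofton's formula, its volume in any ball of radius $\rho$ is at most $C\rho^{2n-5}$. On the other hand, $\ell^{1-n}p_{\psi_m}\le Ce^{-c\ell y^2}$ by the bound above. Small balls around the origin and the complements of large balls thus contribute arbitrarily little, uniformly in $\ell$. This proves (\ref{taum}).

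\end{appendix}

\end{document}
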